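\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\mf}{\mathbf}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\clm}{\mathcal M}
\newcommand{\clh}{\mathcal H}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Multiplier varieties of CNP Dirichlet series kernels]{A short derivation of the multiplier varieties of CNP Dirichlet series kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ahmed, Das and Sahu describes the multiplier variety of a complete Nevanlinna--Pick (CNP) Dirichlet series kernel by binomial equations, one for each minimal multiplicative relation among the frequencies. We give a short, self-contained proof, valid for finitely or infinitely many frequencies. It consists of one induction on the number of frequencies in a relation and one regrouping of an absolutely convergent series. As applications, we shorten the proofs of their two classification theorems for multiplier algebras, including their answer to a question of McCarthy and Shalit.
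\end{abstract}

\maketitle

\section{Introduction}

Multiplier algebras of complete Nevanlinna--Pick (CNP) spaces can be studied geometrically, because they arise by restricting the multipliers of the Drury--Arveson space to subvarieties of a ball; see \cite{AM,DRS,SS}. McCarthy and Shalit \cite{MS} brought this point of view to Hilbert spaces of Dirichlet series, and Ahmed, Das and Sahu \cite{ADS} found equations for all the varieties that occur there. The purpose of this article is to give a simpler proof of their theorem.

Let $d\in\mathbb N\cup\{\infty\}$, and let $\B_d$ be the open unit ball of $\C^d$, where $\C^\infty=\ell^2$. A pair $(\mf b,\mf n)$ of \emph{weight and frequency data} of length $d$ consists of positive numbers $\mf b=(b_j)_{j=1}^d$ and distinct integers $\mf n=(n_j)_{j=1}^d$, $n_j\ge2$, such that
\[
f_{\mf b,\mf n}(s)=\big(\sqrt{b_j}\,n_j^{-s}\big)_{j=1}^d
\]
maps some half-plane $\mathbb H_\rho=\{s:\operatorname{Re}s>\rho\}$ into $\B_d$. On any such half-plane the data define the CNP kernel
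\[
K_{\mf b,\mf n}(s,s')=\frac1{1-\langle f_{\mf b,\mf n}(s),f_{\mf b,\mf n}(s')\rangle}.
\]
Write $\clm_d$ for the multiplier algebra of the Drury--Arveson space $H^2_d$. The \emph{multiplier variety} of $K_{\mf b,\mf n}$ is
\[
V_{\mf b,\mf n}=\{\mf z\in\B_d:\ g(\mf z)=0\text{ whenever } g\in\clm_d \text{ and } g\circ f_{\mf b,\mf n}=0\text{ on }\mathbb H_\rho\}.
\]
The multiplier algebra $\clm(\clh(K_{\mf b,\mf n}))$ of the kernel is a copy of the restriction of $\clm_d$ to this set, so one wants explicit equations for it.

Let $\mathcal J(\mf n)$ be the family of minimal index sets $J$ for which $\{\ln n_j:j\in J\}$ is linearly dependent over $\mathbb Q$. As we check in Section~\ref{sec:prelim}, each $J\in\mathcal J(\mf n)$ carries exactly one relation
\begin{equation}\label{eq:relation}
\prod_{i\in J_1}n_i^{\beta_i}=\prod_{i\in J_2}n_i^{\beta_i}
\end{equation}
in which $\{J_1,J_2\}$ is a partition of $J$ and the $\beta_i$ are positive integers with greatest common divisor $1$. Put
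\begin{equation}\label{eq:qJ}
q_J(\mf z)=\prod_{i\in J_1}b_i^{\beta_i/2}\prod_{i\in J_2}z_i^{\beta_i}-\prod_{i\in J_2}b_i^{\beta_i/2}\prod_{i\in J_1}z_i^{\beta_i},
\end{equation}
and let $Z(q_J)$ be its zero set. The main theorem is \cite[Theorem~A]{ADS}.

\medskip\noindent
\textbf{Theorem A.} (Theorem~\ref{thm:A} below) \textit{For weight and frequency data $(\mf b,\mf n)$ of any length $d\in\mathbb N\cup\{\infty\}$,}
\[
V_{\mf b,\mf n}=\B_d\cap\bigcap_{J\in\mathcal J(\mf n)}Z(q_J).
\]
\smallskip

We allow $\mathcal J(\mf n)$ to be empty. The statement therefore includes the fact that $V_{\mf b,\mf n}=\B_d$ exactly when the $\ln n_j$ are rationally independent (\cite[Theorem~41]{MS}, \cite[Theorem~4.2]{ADS}).

The difficulty in Theorem~A is that a point known to respect only the minimal relations \eqref{eq:relation} must be shown to respect every multiplicative relation among the frequencies. In \cite{ADS} this is approached through rational bases adapted to the zero coordinates of the point, an auxiliary induction producing special members of $\mathcal J(\mf n)$, and formulas with rational powers of the coordinates.

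The required implication is known in commutative algebra. It is the set-theoretic form of a theorem of Eisenbud and Sturmfels \cite[Proposition~8.7]{ES}, that a toric ideal is the radical of its circuit ideal. Their proof uses the structure theory of binomial ideals, together with a lemma, obtained by multilinear algebra, that circuits generate the lattice of relations. One can also combine that lemma with the decomposition of a relation into circuits of matching signs; see \cite[Lemma~4.10]{St} and \cite[Section~3]{BJT}.

We use none of these results. Our contribution is a direct proof of the implication (Lemma~\ref{lem:key}), in which a single operation, the elimination of one frequency from a relation, handles both zero coordinates and roots of unity. The choice of a least ratio in that proof is borrowed from the classical decomposition just mentioned, for which see also Rockafellar \cite{Ro}. The rest of the proof of Theorem~A collects the monomials of a multiplier by frequency. This step is already in \cite{ADS}, and it parallels the standard fact that a toric ideal is spanned by binomials \cite[Lemma~4.1]{St}.

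We also revisit the two applications of Theorem~A given in \cite{ADS}. Pairs $(\mf b,\mf n)$ and $(\mf c,\mf m)$ of the same length are said there to admit a \emph{similar pattern} if $\mathcal J(\mf n)=\mathcal J(\mf m)$ and, for each $J$ in this family, the partition and exponents in \eqref{eq:relation} are the same for $\mf n$ and $\mf m$ and satisfy $\prod_{i\in J_1}(c_i/b_i)^{\beta_i}=\prod_{i\in J_2}(c_i/b_i)^{\beta_i}$.

\medskip\noindent
\textbf{Theorem B.} (Theorem~\ref{thm:B} below) \textit{Two pairs of weight and frequency data of the same length have the same multiplier variety if and only if they admit a similar pattern.}
\medskip

For $3\le d<\infty$, we say that $\mf n$ is \emph{generated by its first $d-1$ entries} if $\ln n_1,\dots,\ln n_{d-1}$ are rationally independent and $n_d$ is a product of non-negative integer powers of $n_1,\dots,n_{d-1}$.

\medskip\noindent
\textbf{Theorem C.} (Theorem~\ref{thm:C} below) \textit{Let $3\le d<\infty$, and let $\mf n$ and $\mf m$ be generated by their first $d-1$ entries. Then the multiplier algebra of $K_{\mf b,\mf n}$ is not isomorphic to $\clm_{d-1}$. It is isomorphic to that of $K_{\mf c,\mf m}$ if and only if the data admit a similar pattern after a permutation, and in that case the two algebras are isometrically isomorphic.}
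\medskip

The first assertion is the negative answer given in \cite{ADS} to a question from \cite{MS}. We keep the reduction to Reinhardt domains from \cite{ADS}, which rests on theorems of Davidson, Ramsey and Shalit and of Sunada. We replace the two boundary computations that follow it by one lemma on polynomials. The isometric part of Theorem~C has since been extended to several dependent frequencies in \cite{ADS2}, by means of the Wong--Rosay theorem and the conjugacy of maximal tori. That work takes Theorem~A from \cite{ADS}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:A} proves Theorem~A. Theorems~B and~C are proved in Sections~\ref{sec:B} and~\ref{sec:C}.

\section{Series expansions and multiplicative relations}\label{sec:prelim}

Let $\Z^d$ and $\Z_+^d$ denote the $d$-tuples of integers and of non-negative integers. When $d=\infty$, we require the support $\supp u=\{j:u_j\ne0\}$ to be finite. We write $u=u^+-u^-$ for the decomposition into positive and negative parts. We put $\mf x^u=\prod_{j\in\supp u}x_j^{u_j}$, provided that no negative power of $0$ occurs.

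The space $H^2_d$ consists of the functions $g(\mf z)=\sum_{\alpha\in\Z_+^d}a_\alpha\mf z^\alpha$ with $\|g\|^2=\sum|a_\alpha|^2\alpha!/|\alpha|!<\infty$. The algebra $\clm_d$ contains the polynomials and is contained in $H^2_d$. By the Cauchy--Schwarz inequality and the multinomial theorem,
\begin{equation}\label{eq:abs}
\sum_{\alpha}|a_\alpha\mf z^\alpha|\le\|g\|\,(1-\|\mf z\|^2)^{-1/2},\qquad \mf z\in\B_d,
\end{equation}
so these series may be regrouped freely. Recall also that an absolutely convergent Dirichlet series $\sum A_NN^{-s}$ that vanishes on a half-plane has all $A_N=0$. (Otherwise, multiply by $N^s$ for the least $N$ with $A_N\neq0$ and let $s\to+\infty$.)

The multiplicative relations among the frequencies form the group
\[
L(\mf n)=\{u\in\Z^d:\mf n^u=1\}=\Big\{u\in\Z^d:\sum_j u_j\ln n_j=0\Big\}.
\]
Clearing denominators shows that $\mathcal J(\mf n)$ is the family of minimal supports of non-zero elements of $L(\mf n)$. A \emph{circuit} of $\mf n$ is an element $\gamma\in L(\mf n)$ with $\supp\gamma\in\mathcal J(\mf n)$ whose entries have greatest common divisor $1$. Since supports are finite, the support of every non-zero $u\in L(\mf n)$ contains the support of a circuit.

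If $u,v\in L(\mf n)$ have the same support $J\in\mathcal J(\mf n)$ and $j\in J$, then $v_ju-u_jv$ has smaller support and so is zero. Hence $J$ supports exactly two circuits, $\pm\gamma$. They have entries of both signs, since every $\ln n_j$ is positive. This gives the existence and uniqueness of \eqref{eq:relation}, with $J_1=\supp\gamma^+$, $J_2=\supp\gamma^-$ and $\beta_i=|\gamma_i|$. Dividing \eqref{eq:qJ} by $\prod_{i\in J}b_i^{\beta_i/2}$, we obtain
\begin{equation}\label{eq:scaled}
q_J(\mf z)=0\iff \mf x^{\gamma^+}=\mf x^{\gamma^-},\qquad\text{where } x_j=z_j/\sqrt{b_j}.
\end{equation}

\section{Equations of the multiplier variety}\label{sec:A}

In this section we prove the main theorem. The independent and dependent cases, and finite and infinite $d$, are treated together.

\begin{theorem}\label{thm:A}
Let $(\mf b,\mf n)$ be weight and frequency data of length $d\in\mathbb N\cup\{\infty\}$. Then, with $q_J$ as in \eqref{eq:qJ},
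\[
V_{\mf b,\mf n}=\B_d\cap\bigcap_{J\in\mathcal J(\mf n)}Z(q_J).
\]
\end{theorem}

One lemma is needed.

\begin{lemma}\label{lem:key}
Let $\mf x$ be a $d$-tuple of complex numbers such that $\mf x^{\gamma^+}=\mf x^{\gamma^-}$ for every circuit $\gamma$ of $\mf n$. If $\alpha,\alpha'\in\Z_+^d$ and $\mf n^\alpha=\mf n^{\alpha'}$, then $\mf x^\alpha=\mf x^{\alpha'}$.
\end{lemma}

\begin{proof}
Let $I=\{i:x_i=0\}$ and $L_+=\{u\in L(\mf n):u_i\ge0\text{ for all }i\in I\}$. It suffices to show that
\[
\mf x^u=1\qquad\text{for all }u\in L_+.
\]
Indeed, if $\mf x^\alpha$ and $\mf x^{\alpha'}$ are not both zero, say $\mf x^{\alpha'}\ne0$, then $\alpha'$ vanishes on $I$. Thus $\alpha-\alpha'\in L_+$ and $\mf x^\alpha=\mf x^{\alpha-\alpha'}\mf x^{\alpha'}=\mf x^{\alpha'}$.

We use induction on the size of $\supp u$, the case $u=0$ being trivial. Given a non-zero $u\in L_+$, choose a circuit $\gamma$ with $\supp\gamma\subseteq\supp u$, and put
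\[
v^{(j)}=|\gamma_j|\Big(u-\frac{u_j}{\gamma_j}\,\gamma\Big)\in L(\mf n),\qquad j\in\supp\gamma.
\]
The support of $v^{(j)}$ lies in $(\supp u)\setminus\{j\}$. By the induction hypothesis,
\begin{equation}\label{eq:IH}
\mf x^{v^{(j)}}=1\quad\text{whenever } v^{(j)}\in L_+.
\end{equation}

Suppose that $\supp\gamma$ meets $I$. Then one side of $\mf x^{\gamma^+}=\mf x^{\gamma^-}$ is zero, hence so is the other, and $\gamma$ takes both signs on $I$. Among the $j\in I$ with $\gamma_j>0$, choose one for which the positive ratio $u_j/\gamma_j$ is least. Then $v^{(j)}_i\ge0$ for all $i\in I$, with strict inequality where $\gamma_i<0$. So $v^{(j)}\in L_+$ and $\mf x^{v^{(j)}}=0$, contrary to \eqref{eq:IH}.

Therefore $\gamma$ vanishes on $I$. Consequently $\mf x^\gamma=1$ and every $v^{(j)}$ lies in $L_+$, so that \eqref{eq:IH} reads
\[
(\mf x^u)^{|\gamma_j|}=1,\qquad j\in\supp\gamma.
\]
These exponents have greatest common divisor $1$, and hence $\mf x^u=1$.
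\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:A}}]
By \eqref{eq:relation}, each $q_J$ is a multiplier vanishing on $f_{\mf b,\mf n}(\mathbb H_\rho)$. It therefore vanishes on $V_{\mf b,\mf n}$.

Conversely, let $\mf z\in\B_d$ be a common zero of the $q_J$, and let $g=\sum a_\alpha\mf z^\alpha\in\clm_d$ satisfy $g\circ f_{\mf b,\mf n}=0$. For $N\in\mathbb N$, define the finite (possibly empty) sum
\[
A_N=\sum_{\alpha\in\Z_+^d:\ \mf n^\alpha=N}a_\alpha\mf b^{\alpha/2}.
\]
By \eqref{eq:abs}, we have $\sum_NA_NN^{-s}=g(f_{\mf b,\mf n}(s))=0$ on $\mathbb H_\rho$, with absolute convergence. Hence every $A_N$ is zero. Put $x_j=z_j/\sqrt{b_j}$. By \eqref{eq:scaled} and Lemma~\ref{lem:key}, there is a function $\chi:\mathbb N\to\C$ with $\mf x^\alpha=\chi(\mf n^\alpha)$ for all $\alpha\in\Z^d_+$. Using \eqref{eq:abs} again,
\[
g(\mf z)=\sum_\alpha a_\alpha\mf b^{\alpha/2}\chi(\mf n^\alpha)=\sum_NA_N\,\chi(N)=0.
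\]
Thus $\mf z\in V_{\mf b,\mf n}$.
\end{proof}

The following example illustrates the last step of the lemma.

\begin{example}
The circuits of $\mf n=(4,8,32)$ are, up to sign, $(3,-2,0)$, $(5,0,-2)$ and $(0,5,-3)$. Their equations are
\[
x_1^3=x_2^2,\qquad x_1^5=x_3^2,\qquad x_2^5=x_3^3.
\]
The relation $4\cdot8=32$ corresponds to $u=(1,1,-1)$. With $\gamma=(3,-2,0)$, the vectors $v^{(1)}=3u-\gamma$ and $v^{(2)}=2u+\gamma$ are the other two circuits. At a non-zero solution we get $(\mf x^u)^3=(\mf x^u)^2=1$, that is, $x_1x_2=x_3$.

The first two equations express $x_2$ and $x_3$ as rational powers of $x_1$, but they do not suffice, as the point $(1,1,-1)$ shows. An argument through rational powers with respect to a basis, such as the one in \cite[Section~4]{ADS}, thus also needs to establish that the roots can be chosen consistently. The proof above extracts no roots of the coordinates.
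\end{example}

\section{Equality of multiplier varieties}\label{sec:B}

For a common zero set $V\subseteq\B_d$ of multipliers, let $\clm_V=\{g|_V:g\in\clm_d\}$, with the quotient norm. When $V=V_{\mf b,\mf n}$, the map $C_{\mf b,\mf n}:h\mapsto h\circ f_{\mf b,\mf n}$ is an isometric isomorphism of $\clm_V$ onto $\clm(\clh(K_{\mf b,\mf n}))$; see \cite[Section~5]{MS} and \cite{SS}.

In the language of Section~\ref{sec:prelim}, the pairs $(\mf b,\mf n)$ and $(\mf c,\mf m)$ admit a similar pattern exactly when $\mf n$ and $\mf m$ have the same circuits and $\mf b^\gamma=\mf c^\gamma$ for each circuit $\gamma$.

\begin{theorem}\label{thm:B}
Let $(\mf b,\mf n)$ and $(\mf c,\mf m)$ have the same length $d\in\mathbb N\cup\{\infty\}$, and put $V=V_{\mf b,\mf n}$ and $W=V_{\mf c,\mf m}$. The following are equivalent.
\begin{itemize}
\item[(i)] The two pairs admit a similar pattern.
\item[(ii)] $V=W$.
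\item[(iii)] The rule $\mathrm{Id}:g|_V\mapsto g|_W$, $g\in\clm_d$, defines an isometric isomorphism of $\clm_V$ onto $\clm_W$.
\item[(iv)] Some isometric isomorphism $\Phi:\clm(\clh(K_{\mf b,\mf n}))\to\clm(\clh(K_{\mf c,\mf m}))$ satisfies $C_{\mf c,\mf m}^{-1}\Phi\, C_{\mf b,\mf n}=\mathrm{Id}$.
\end{itemize}
\end{theorem}

\begin{proof}
The equation $q_J(\mf z)=0$ can be written as $\mf z^{\gamma^+}=(\mf b^\gamma)^{1/2}\mf z^{\gamma^-}$. Hence (i) implies (ii), by Theorem~\ref{thm:A}.

Assume (ii), and let $u\in L(\mf n)$. The polynomial $\mf z^{u^+}-(\mf b^u)^{1/2}\mf z^{u^-}$ vanishes on the range of $f_{\mf b,\mf n}$, hence on $V=W$, hence on the range of $f_{\mf c,\mf m}$. This says that $(\mf c^u)^{1/2}(\mf m^u)^{-s}=(\mf b^u)^{1/2}$ on a half-plane, so $\mf m^u=1$ and $\mf c^u=\mf b^u$. By symmetry $L(\mf n)=L(\mf m)$, and (i) follows.

Clearly (ii) implies (iii). If (iii) holds, then the same multipliers vanish on $V$ and on $W$, which gives (ii). Finally, (iii) and (iv) are equivalent because $C_{\mf b,\mf n}$ and $C_{\mf c,\mf m}$ are isometric isomorphisms.
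\end{proof}

\section{CNP kernels with one dependent frequency}\label{sec:C}

We now turn to Theorem~C. For a permutation $\sigma$, write $\sigma(\mf b)=(b_{\sigma(j)})_{j=1}^d$.

\begin{theorem}\label{thm:C}
Let $(\mf b,\mf n)$ and $(\mf c,\mf m)$ have length $d$, where $3\le d<\infty$, and let $\mf n$ and $\mf m$ be generated by their first $d-1$ entries. Then $\clm(\clh(K_{\mf b,\mf n}))$ is not isomorphic to $\clm_{d-1}$, and the following are equivalent.
\begin{itemize}
\item[(i)] The multiplier algebras of $K_{\mf b,\mf n}$ and $K_{\mf c,\mf m}$ are isomorphic.
\item[(ii)] For some permutation $\sigma$, the pairs $(\sigma(\mf b),\sigma(\mf n))$ and $(\mf c,\mf m)$ admit a similar pattern.
\item[(iii)] The two algebras are isometrically isomorphic.
\end{itemize}
\end{theorem}

As in \cite{ADS}, we use two general theorems.

\begin{itemize}
\item[(DRS)] \cite[Theorem~5.6]{DRS} Let $d<\infty$, and let $V,W\subseteq\B_d$ be common zero sets of multipliers which are irreducible, as is the case for connected complex submanifolds. If $\clm_V$ and $\clm_W$ are isomorphic, then $V$ and $W$ are biholomorphic.
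\item[(S)] \cite[Main Theorem]{Su} If two bounded Reinhardt domains in $\C^k$ containing the origin are biholomorphic, then the first is carried onto the second by a map $\mf x\mapsto(\sqrt{r_i}\,x_{\sigma(i)})_{i=1}^k$, where $r_i>0$ and $\sigma$ is a permutation.
\end{itemize}

For $k\ge2$, let $\mathcal P_k$ be the set of polynomials $P(\mf t)=\ell(\mf t)+\kappa\mf t^\alpha$ in $k$ variables, where $\ell$ is a linear form with all $k$ coefficients positive, $\kappa\ge0$ and $|\alpha|\ge2$. Each $P\in\mathcal P_k$ defines a bounded Reinhardt domain containing the origin,
\[
\Omega_P=\{\mf x\in\C^k:P(|x_1|^2,\dots,|x_k|^2)<1\}.
\]

\begin{lemma}\label{lem:poly}
If $P,Q\in\mathcal P_k$ and $\Omega_P=\Omega_Q$, then $P=Q$.
\end{lemma}

\begin{proof}
Let $\kappa\mf t^\alpha$ and $\lambda\mf t^\beta$ be the non-linear terms of $P$ and $Q$. Both polynomials increase strictly from $0$ to $\infty$ on each ray from the origin in $[0,\infty)^k$. So the equations $P=1$ and $Q=1$ define the same compact set $S\subseteq[0,\infty)^k\setminus\{0\}$, which meets each such ray once.

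\textbf{Case I.} Suppose that $P$ and $Q$ are linear on every coordinate axis. The points of $S$ on the axes show that their linear parts agree, so $\kappa\mf t^\alpha=\lambda\mf t^\beta$ on $S$. Thus either $\kappa=\lambda=0$, and we are done, or $\kappa,\lambda>0$. In the latter case consider the point $\tau\cdot(1,\dots,1,\varepsilon,1,\dots,1)$ of $S$, with $\varepsilon>0$ in the $j$-th place. It satisfies $\tau^{|\alpha|-|\beta|}\varepsilon^{\alpha_j-\beta_j}=\lambda/\kappa$, and $\tau$ stays between two positive constants as $\varepsilon\to0$. Hence $\alpha_j=\beta_j$ for every $j$, and then $\kappa=\lambda$.

\textbf{Case II.} Otherwise, by symmetry, we may assume that $\kappa>0$ and $\mf t^\alpha=t_1^a$, with $a\ge2$. Solving $P=1$ for $t_2$ gives $t_2=h$, where $h$ is a polynomial of degree $a$ in the other variables and $h(0)>0$. For small positive values of those variables, the graph of $h$ lies in $S$. So the substitution $t_2=h$ turns $Q-1$ into the zero polynomial. If $\lambda\beta_2\neq0$, then $\lambda\mf t^\beta$ acquires degree $|\beta|+(a-1)\beta_2>a$, and the remaining terms, of degree at most $a$, cannot cancel it. Therefore $t_2$ occurs only in the linear parts of $P$ and $Q$, and $Q-1-r(P-1)$ is free of $t_2$ for some constant $r$. The substitution both fixes and annihilates this polynomial, so it is zero. Evaluation at the origin gives $r=1$.
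\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:C}}]
Put $k=d-1$, and write $n_d=\prod_{i\le k}n_i^{\alpha_i}$ and $m_d=\prod_{i\le k}m_i^{\beta_i}$ with $\alpha,\beta\in\Z_+^k$. Since the frequencies are distinct and exceed $1$, we have $|\alpha|,|\beta|\ge2$. So
\[
P(\mf t)=\sum_{i\le k}b_it_i+b_d\mf t^\alpha\quad\text{and}\quad Q(\mf t)=\sum_{i\le k}c_it_i+c_d\mf t^\beta
\]
belong to $\mathcal P_k$. By the independence assumption, the only circuits of $\mf n$ are $\pm(\alpha,-1)$. Theorem~\ref{thm:A} then shows that $V_{\mf b,\mf n}$ is a connected complex submanifold, biholomorphic to $\Omega_P$ through
\[
\mf x\mapsto\big(\sqrt{b_1}\,x_1,\dots,\sqrt{b_k}\,x_k,\sqrt{b_d}\,\mf x^\alpha\big).
\]
In the same way, $V_{\mf c,\mf m}$ is biholomorphic to $\Omega_Q$.

The algebra $\clm_k$ is that of the variety $\B_k\times\{0\}\subseteq\B_d$. If it were isomorphic to $\clm(\clh(K_{\mf b,\mf n}))$, then (DRS) and (S) would give $\Omega_P=\Omega_\ell$ for a linear $\ell\in\mathcal P_k$. This contradicts Lemma~\ref{lem:poly}, because $b_d>0$.

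Now assume (i). By (DRS), (S) and Lemma~\ref{lem:poly}, there are $r_i>0$ and a permutation $\sigma$ of $\{1,\dots,k\}$ with
\[
P(\mf t)=Q(r_1t_{\sigma(1)},\dots,r_kt_{\sigma(k)}).
\]
Comparing terms, we find $r_i=b_{\sigma(i)}/c_i$ and
\[
\alpha_{\sigma(i)}=\beta_i\quad(1\le i\le k),\qquad \frac{b_d}{c_d}=\prod_{i\le k}\Big(\frac{b_{\sigma(i)}}{c_i}\Big)^{\beta_i}.
\]
Set $\sigma(d)=d$. The first identities say that $\sigma(\mf n)$ and $\mf m$ have the same circuits $\pm\gamma$, where $\gamma=(\beta,-1)$. The last says that $\sigma(\mf b)^\gamma=\mf c^\gamma$. This proves (ii).

Permuting the data does not change the kernel, so (ii) implies (iii) by Theorem~\ref{thm:B}. That (iii) implies (i) is immediate.
\end{proof}

\end{document}
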